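\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ann}{ann}

\title{A Short Proof of the Structure Theorem\\ for Lorentzian Twistor Spinors with Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Leitner's theorem on twistor spinors $\phi$ with zero on Lorentzian spin manifolds. By this theorem the zero set consists of isolated null geodesics or of isolated points, and off the singular set the metric is locally conformal to a Brinkmann metric or to a static monopole, respectively, with parallel spinor. The proof counts the linear relations between $\phi$ and $\cD\phi$ at a point. Beyond the basic formulae of spin geometry it needs only linear ordinary differential equations, the implicit function theorem and Frobenius' theorem for a single $1$-form.

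\medskip\noindent
\emph{Mathematics Subject Classification:} 53C27; 53B30
\end{abstract}

\section{Introduction}\label{Sec1}

The \emph{twistor equation} of R.~Penrose is the spinorial analogue of the equation for conformal Killing vector fields (cf.~\cite{PR86,BFGK91}). On a spin manifold $(M^n,g)$ with Dirac operator $\cD$ it reads
\[
\nabla_X\phi+\frac1n X\cdot\cD\phi=0\qquad\text{for all}\quad X\in TM,
\]
and its solutions are known as \emph{twistor spinors} or \emph{conformal Killing spinors}. A single zero of a solution restricts the conformal geometry of the whole manifold. This article offers a simple explanation of that fact in Lorentzian signature.

In Riemannian geometry the zeros of a twistor spinor $\phi\not\equiv0$ are isolated, and if there is one, then $\phi/\|\phi\|$ is parallel for $\|\phi\|^{-4}g$ (cf.~\cite{BFGK91}). The Lorentzian counterpart is due to F.~Leitner \cite{L09}. Here either the zeros form isolated null geodesics and $g$ is locally conformal to a Brinkmann metric away from them, or the zeros are isolated points and $g$ is locally conformal to a static monopole $-dt^2+h$ wherever the Dirac current of $\phi$ is timelike. Leitner's proof passes from $\phi$ to a parallel twistor of the conformal Cartan geometry, squares this twistor to a parallel $2$-form tractor, and determines the $\mathrm{SO}(2,n)$-orbit type of the square. It draws on his theory of normal conformal Killing forms and, for the zero set, on a separate theorem about the zeros of Lorentzian conformal vector fields.

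A second approach, valid in every signature, was found by A.~Lischewski \cite{Li13,Li14}, and it is the closest to ours. He considers the tractors that annihilate the parallel twistor. They form a parallel, totally null distribution, and his structure theorem for such distributions produces parallel spinors locally on an open dense set. He obtains the zero set from the curved orbit decomposition of \cite{CGH14}.

We keep Lischewski's idea of using the annihilator, but we need none of the general theorems just mentioned. In plain terms, the annihilator is a space of linear relations between $\phi$ and $\cD\phi$, and a two-line computation shows that its dimension is constant. Our main observation is that this number alone suffices. It separates the two cases, and at \emph{every} non-singular point it forces $\cD\phi$ to be the Clifford product of a vector with $\phi$. One identity for the Dirac current then yields the parallel spinor in both cases, and the implicit function theorem controls the zero set. No Cartan connection, twistor bundle, orbit classification or theory of conformal vector fields is used.

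Section~\ref{Sec2} lists the standard facts that we use. In Section~\ref{Sec3} we count the relations. In Section~\ref{Sec4} we construct the parallel spinors. In Section~\ref{Sec5} we determine the zero set and arrive at Leitner's result, which is Theorem~\ref{The}.

\section{The twistor equation and the Dirac current}\label{Sec2}

We fix our notation and state three standard facts of spin geometry, namely (\ref{herm}), (\ref{prol}) and conformal covariance (cf.~\cite[Chapter~1]{BFGK91} and \cite[Section~3]{B99}).

Throughout, $(M^n,g)$ is a connected, time-oriented Lorentzian spin manifold of dimension $n\geq3$ and signature $(-,+,\dots,+)$, with complex spinor bundle $\cS$. Clifford multiplication obeys $X\cdot Y+Y\cdot X=-2g(X,Y)$. The bundle $\cS$ carries a parallel, non-degenerate Hermitian product with
\begin{equation}\label{herm}
\langle X\cdot\chi,\eta\rangle=\langle\chi,X\cdot\eta\rangle,\qquad
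\langle T\cdot\chi,\chi\rangle>0\quad\text{for $\chi\neq0$ and $T$ future timelike.}
\end{equation}
For $\chi\in\cS_x$ we define the \emph{Dirac current} $V_\chi\in T_xM$ and the \emph{annihilator} by
\[
g(V_\chi,X)=-\langle X\cdot\chi,\chi\rangle,\qquad
\ann(\chi)=\{X\in T_xM\mid X\cdot\chi=0\}.
\]
The next lemma is well known (cf.~\cite{BL04}). We include a proof.

\begin{lemma}\label{lemalg}
Let $\chi\neq0$. Then either $V_\chi$ is timelike and $\ann(\chi)=0$, or $V_\chi$ is a non-zero null vector and $\ann(\chi)=\RR V_\chi$.
\end{lemma}

\begin{proof}
We have $g(V_\chi,T)<0$ for all future timelike $T$, so $V_\chi$ is non-zero, causal and future-directed. If $X\cdot\chi=0$ with $X\neq0$, then $g(X,X)=0$ and $g(V_\chi,X)=0$. Orthogonal causal vectors are null and proportional, so $V_\chi$ is null and $X\in\RR V_\chi$.

Conversely, let $V_\chi$ be null. The Hermitian form $(\eta,\eta')\mapsto\langle V_\chi\cdot\eta,\eta'\rangle$ is positive semidefinite by (\ref{herm}) and continuity, and it vanishes on $(\chi,\chi)$. By the Cauchy--Schwarz inequality it vanishes on $(\chi,\eta')$ for all $\eta'$. Hence $V_\chi\cdot\chi=0$.
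\end{proof}

From now on $\phi\not\equiv0$ is a twistor spinor, $V:=V_\phi$ and $\psi:=-\frac1n\cD\phi$. The twistor equation and its standard prolongation are
\begin{equation}\label{prol}
\nabla_X\phi=X\cdot\psi,\qquad\nabla_X\psi=K(X)\cdot\phi,
\end{equation}
where $K=\frac1{2(n-2)}\big(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}\,\mathrm{id}\big)$. The particular form of the endomorphism $K$ plays no role. Along any curve, (\ref{prol}) is a linear ordinary differential equation. Therefore \emph{$\phi$ and $\psi$ have no common zero}.

As in \cite{L09}, the \emph{singular set} $\sing(\phi)$ is the zero set $\zero(\phi)$ if $V$ is nowhere timelike, and it is the zero set of the function $g(V,V)$ otherwise.

Finally, let $\tilde g=e^{2f}g$ and identify the two spinor bundles in the usual way. Then $\tilde\phi=e^{f/2}\phi$ is a twistor spinor for $\tilde g$ with the same Dirac current $V$. In particular, it has the same zero set and the same singular set.

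\section{Linear relations between $\phi$ and $\cD\phi$}\label{Sec3}

In this section we carry the information from a zero of $\phi$ to all other points of $M$. By a \emph{relation} at $x\in M$ we mean a triple $(a,Y,b)\in\RR\oplus T_xM\oplus\RR$ with
\[
a\psi+Y\cdot\phi=0\qquad\text{and}\qquad Y\cdot\psi+b\phi=0\qquad\text{at }x.
\]
The relations at $x$ form a real vector space $\cR_x$.

\begin{lemma}\label{lemconst}
The dimension $r:=\dim\cR_x$ does not depend on $x$.
\end{lemma}

\begin{proof}
Join two given points by a smooth curve with velocity $X$. We write $Z=K(X)$ and denote covariant derivatives along the curve by a prime. Let $(a,Y,b)$ solve the linear system
\begin{equation}\label{transp}
a'=2g(X,Y),\qquad Y'=-aZ-bX,\qquad b'=2g(Z,Y).
\end{equation}
By (\ref{prol}), the spinors $u=a\psi+Y\cdot\phi$ and $v=Y\cdot\psi+b\phi$ satisfy
\begin{align*}
u'&=\big(2g(X,Y)+Y\cdot X\big)\cdot\psi-bX\cdot\phi=-X\cdot v,\\
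v'&=\big(2g(Z,Y)+Y\cdot Z\big)\cdot\phi-aZ\cdot\psi=-Z\cdot u.
\end{align*}
Thus $(u,v)$ vanishes at one end of the curve if and only if it vanishes at the other. So (\ref{transp}) defines an isomorphism between the spaces of relations at the two ends.
\end{proof}

\begin{proposition}\label{propkey}
Suppose that $\zero(\phi)\neq\varnothing$.
\begin{enumerate}\itemsep=0pt
\item If $V$ is nowhere timelike, then $\ann(\psi(p))$ is a null line at every zero $p$ of $\phi$. Otherwise $\ann(\psi(p))=0$ at every zero $p$.
\item At every $q\notin\sing(\phi)$ there is a vector $\xi\in T_qM$ with $\psi(q)=\xi\cdot\phi(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a zero $p$ we have $\psi(p)\neq0$, so the relations are the triples $(0,Y,b)$ with $Y\in\ann(\psi(p))$ and $b$ arbitrary. With Lemma~\ref{lemalg} this gives
\begin{equation}\label{atzero}
r=1+\dim\ann(\psi(p))\in\{1,2\}.
\end{equation}
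At a point $q$ with $\phi(q)\neq0$, let $\cR^0_q$ be the space of relations with $a=0$. Such a relation has $Y\in\ann(\phi(q))$, and $Y$ determines $b$. Hence
\begin{equation}\label{offzero}
r-1\leq\dim\cR^0_q\leq\dim\ann(\phi(q)).
\end{equation}

(1) By (\ref{atzero}) we must show that $r=2$ if and only if $V$ is nowhere timelike. If $r=2$, then $V$ is null off the zero set by (\ref{offzero}) and Lemma~\ref{lemalg}. Conversely, let $g(V,V)\equiv0$, and take a curve $\gamma$ that starts at a zero $p$ with timelike velocity $T$. As $t\to0$, the spinors $t^{-1}\phi(\gamma(t))$ converge to $T\cdot\psi(p)\neq0$, so this spinor has null current too. Lemma~\ref{lemalg} gives a vector $X\neq0$ with
\[
0=X\cdot T\cdot\psi(p)=-T\cdot\hat X\cdot\psi(p),
\]
where $\hat X$ is the reflection of $X$ in $T^\perp$. Thus $0\neq\hat X\in\ann(\psi(p))$, and $r=2$.

(2) Let $q\notin\sing(\phi)$. By the above, $V(q)$ is null if $r=2$ and timelike if $r=1$. In both cases $\dim\ann(\phi(q))=r-1$, so $\cR_q^0\neq\cR_q$ by (\ref{offzero}). Hence there is a relation $(1,Y,b)$ at $q$, and we take $\xi=-Y$.
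\end{proof}

\begin{remark}
In the language of \cite{BEG94}, the system (\ref{transp}) says that $(a/2,Y,b)$ is a parallel standard tractor along the curve. Lemma~\ref{lemconst} is thus an explicit form of the fact, used in \cite{Li13,Li14}, that the annihilator of a parallel twistor is parallel. It is also noted in \cite{Li13} that its dimension distinguishes the two orbit types of \cite{L09}. In Riemannian geometry the condition $\cD\phi\in TM\cdot\phi$ appears in the work of Th.~Friedrich, who controls it by first integrals (cf.~\cite[Chapter~2]{BFGK91}).
\end{remark}

\section{The geometry off the singular set}\label{Sec4}

We now remove the vector $\xi$ by a conformal change. A \emph{Brinkmann metric} is a Lorentzian metric with a parallel null vector field. A \emph{static monopole} is a product $-dt^2+h$ with a Riemannian metric $h$. The two rescalings below are the usual ones (cf.~\cite{BL04,L09}).

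\begin{proposition}\label{propgeo}
Suppose that $\zero(\phi)\neq\varnothing$.
\begin{enumerate}\itemsep=0pt
\item If $V$ is nowhere timelike, then near every point of $M\setminus\zero(\phi)$ there is a metric $\tilde g=e^{2f}g$ for which $\tilde\phi$ and the null vector field $V$ are parallel.
\item Otherwise $\tilde\phi$ and $V$ are parallel on all of $M\setminus\sing(\phi)$ for $\tilde g=|g(V,V)|^{-1}g$. Near every point of this set we have $\tilde g=-dt^2+h$ and $V=\partial_t$, where $h$ is a Riemannian metric with a non-zero parallel spinor.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha=g(V,\cdot)$. At a point off $\sing(\phi)$ we have $\nabla_X\phi=X\cdot\xi\cdot\phi$ by Proposition~\ref{propkey}. The Clifford relations give
\[
Y\cdot X\cdot\xi+\xi\cdot X\cdot Y=2g(\xi,Y)X-2g(\xi,X)Y-2g(X,Y)\xi .
\]
Differentiating $\alpha(Y)=-\langle Y\cdot\phi,\phi\rangle$, we therefore find
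\begin{align*}
(\nabla_X\alpha)(Y)&=-\big\langle(Y\cdot X\cdot\xi+\xi\cdot X\cdot Y)\cdot\phi,\phi\big\rangle\\
&=2g(\xi,Y)\alpha(X)-2g(\xi,X)\alpha(Y)-2g(X,Y)\alpha(\xi).
\end{align*}
Skew-symmetrising, and setting $Y=V$, we obtain respectively
\begin{equation}\label{main}
d\alpha=4\,\alpha\wedge\xi^\flat,\qquad d\big(g(V,V)\big)=-4\,g(V,V)\,\xi^\flat ,
\end{equation}
where $\xi^\flat=g(\xi,\cdot)$. These identities are pointwise, so no regularity of $\xi$ is required.

The same holds, with another vector $\tilde\xi$, for any metric $\tilde g=e^{2f}g$ on an open subset of $M\setminus\sing(\phi)$. Indeed, near a given point $f$ agrees with a smooth function on $M$, and Proposition~\ref{propkey} applies to the globally rescaled metric and spinor. It now suffices to achieve $\tilde\xi\cdot\tilde\phi=0$, for then $\tilde\phi$ and its current $V$ are parallel.

(1) By (\ref{main}) we have $\alpha\wedge d\alpha=0$. Since $\alpha\neq0$, Frobenius' theorem provides a local function $f$ such that $e^{2f}\alpha$ is closed. This is the $1$-form dual to $V$ for $\tilde g=e^{2f}g$. The first identity in (\ref{main}), applied to $\tilde g$, gives $\tilde\xi\in\RR V$. Hence $\tilde\xi\cdot\tilde\phi=0$ by Lemma~\ref{lemalg}.

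(2) Here $\tilde g(V,V)=-1$, so the second identity in (\ref{main}) gives $\tilde\xi=0$. As $V$ is parallel, we can write $\tilde g(V,\cdot)=-dt$ locally. The flow of $V$ is isometric and orthogonal to the level sets of $t$, whence $\tilde g=-dt^2+h$ with $h$ the metric of a level set $N$. Along $N$, the frames with first vector $V$ reduce the spin structure and its connection to $\mathrm{Spin}(n-1)$. So $\cS|_N$ is, with its connection, one copy ($n$ odd) or two copies ($n$ even) of the spinor bundle of $(N,h)$. A non-zero component of $\tilde\phi|_N$ is the required parallel spinor.
\end{proof}

\section{The zero set and the structure theorem}\label{Sec5}

It remains to find the zeros. The implicit function theorem bounds the zero set from above. A differential equation along geodesics, which we take from \cite[Section~6]{L09}, shows that the bound is attained.

\begin{proposition}\label{propzero}
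Suppose that $\zero(\phi)\neq\varnothing$.
\begin{enumerate}\itemsep=0pt
\item If $V$ is nowhere timelike, then $\zero(\phi)$ is an embedded $1$-dimensional submanifold whose connected components are images of maximal null geodesics.
\item Otherwise all zeros of $\phi$ are isolated.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ be a zero. In a trivialisation of $\cS$ near $p$, the spinor $\phi$ is a map to a real vector space, and its differential at $p$ is $X\mapsto X\cdot\psi(p)$. Compose $\phi$ with a linear projection onto the image of this differential. The result is a submersion near $p$. Its zero level is a submanifold $C$ of dimension $\dim\ann(\psi(p))$, and $C$ contains all zeros of $\phi$ near $p$. By Proposition~\ref{propkey} this proves (2), and in case (1) it shows that $C$ is a curve.

In case (1), let $\gamma_p$ be a maximal null geodesic whose initial velocity spans $\ann(\psi(p))$. Put $X=\gamma_p'$ and $\chi=X\cdot\psi$. By (\ref{prol}) we have
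\[
\phi'=\chi,\qquad\chi'=X\cdot K(X)\cdot\phi
\]
along $\gamma_p$. Both spinors vanish at $p$, so they vanish identically. A short arc of $\gamma_p$ therefore lies in the curve $C$ and fills a neighbourhood of $p$ in $C$. Hence $\zero(\phi)$ coincides with this arc near $p$. Moreover, $\chi\equiv0$ shows that $\gamma_q$ is a reparametrisation of $\gamma_p$ for each $q$ on $\gamma_p$. So the images of these geodesics partition $\zero(\phi)$ into connected, relatively open sets.
\end{proof}

Propositions~\ref{propgeo} and \ref{propzero} together prove the structure theorem.

\begin{theorem}[Leitner \cite{L09}]\label{The}
Let $(M^n,g)$, $n\geq3$, be a connected, time-oriented Lorentzian spin manifold, and let $\phi\not\equiv0$ be a twistor spinor that has a zero. Then exactly one of the following holds.
\begin{enumerate}\itemsep=0pt
\item The set $\zero(\phi)$ is a union of isolated images of maximal null geodesics. On its complement, $g$ is locally conformal to a Brinkmann metric with parallel spinor.
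\item The set $\zero(\phi)$ consists of isolated points. On $M\setminus\sing(\phi)$, the conformally equivalent metric $|g(V_\phi,V_\phi)|^{-1}g$ is, around every point, a static monopole $-dt^2+h$ whose Riemannian factor $h$ has a parallel spinor.
\end{enumerate}
\end{theorem}

\begin{remark}
As noted in \cite{L09}, the spinors $\phi(x)=x\cdot S$ on Minkowski space realise the first case if $V_S$ is null, and the second if $V_S$ is timelike. In the latter example $g(V,V)=g(x,x)^2g(V_S,V_S)$, so $\sing(\phi)$ is the null cone.

In the second case of Theorem~\ref{The} the conformal factor is global and the product decomposition is local, exactly as in \cite[Section~5]{L09}. A global product need not exist. To see this, delete two points from the interior of the future cone in the example. Then one component of $M\setminus\sing(\phi)$ has $(n-1)$-st Betti number $2$, which is impossible for the product of an interval with a connected $(n-1)$-manifold.
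\end{remark}

\begin{remark}
Two further statements of \cite{L09}, which are not part of Theorem~\ref{The}, also follow from (\ref{transp}). First, $M\setminus\sing(\phi)$ is dense. Secondly, if $p$ is an isolated zero, then the union $L_p$ of the null geodesics through $p$ lies in $\sing(\phi)$, and the two sets agree near $p$.

Density is clear if $r=2$, so let $r=1$. Then a non-zero relation $(a,Y,b)$ at $x$ has $a=0$ if and only if $x\in\sing(\phi)$. At zeros and at non-singular points we saw this in the proof of Proposition~\ref{propkey}. If $V(x)\neq0$ is null and $a\neq0$, then $\psi=\xi\cdot\phi$ at $x$, and $(0,V,2g(V,\xi))$ would be a second, independent relation.

Along a geodesic with velocity $X$, the system (\ref{transp}) gives
\[
a'=2g(X,Y),\qquad a''=-2g(X,K(X))\,a-2g(X,X)\,b .
\]
Any relation at an interior point of $\sing(\phi)$ would have $a=a'=a''=0$ in all directions $X$, hence $Y=0$ and $b=0$. This contradicts $r=1$ and proves density.

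Now transport the relation $(0,0,1)$ at $p$ along $t\mapsto\exp_p(tX)$, with $X$ in a Euclidean unit sphere of $T_pM$. At $t=0$ the smooth function $a(t,X)$ satisfies $a=a'=0$ and $a''=-2g(X,X)$. For null $X$ it therefore vanishes identically, so $L_p\subset\sing(\phi)$. Since $0$ is a regular value of $g(X,X)$ on the sphere, Hadamard's lemma gives $a=-t^2g(X,X)\,G(t,X)$ with $G$ smooth and $G(0,\cdot)=1$. By compactness of the sphere, $G$ has no zeros for small $t$. Hence every singular point near $p$ lies on $L_p$.
\end{remark}

\end{document}
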